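\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\NN}{\mathbb N}
\newcommand{\EE}{\mathbb E}
\newcommand{\bfa}{\mathbf a}
\newcommand{\cO}{\mathcal O}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cL}{\mathcal L}
\newcommand{\cR}{\mathcal R}
\newcommand{\sN}{\mathsf N}
\newcommand{\fd}{\mathfrak d}
\newcommand{\ff}{\mathrm{ff}}
\newcommand{\lf}{\mathrm{lf}}
\newcommand{\rf}{\mathrm{rf}}
\newcommand{\Cdot}{\dot C^\infty}
\newcommand{\eps}{\epsilon}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}

\begin{document}

\title{Parametrices for the Gauss--Bonnet operator on manifolds with multi-fibred boundary}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
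Grieser and Hunsicker constructed parametrices for fully elliptic operators on manifolds whose boundary is a tower of fibre bundles. The Gauss--Bonnet operator and the Hodge Laplacian are not fully elliptic. We treat them for towers of any height, for all orders of degeneration, and for every metric in the class. For the Gauss--Bonnet operator we determine exactly the Fredholm weights, and we show that the generalized inverse has a polyhomogeneous kernel on a refined double space. On the original double space such a parametrix need not exist. We also prove polyhomogeneity of solutions and an $L^2$ Hodge theorem.
\end{abstract}

\maketitle

\section{Introduction}

In this paper we extend the parametrix, Fredholm and regularity theorems of Grieser and Hunsicker \cite{GH1} to the Gauss--Bonnet operator and the Hodge Laplacian. The setting is a compact $n$-manifold $M$ whose boundary is the top of a tower of fibre bundles of closed manifolds,
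\[
\partial M=Y=B_k\xrightarrow{\phi_k}B_{k-1}\longrightarrow\cdots\xrightarrow{\phi_1}B_0,
\]
with fibres $F_j$, together with positive integers $\bfa=(a_1,\dots,a_k)$. Put $w_j=a_1+\dots+a_j$ and $w_0=0$. Fix a collar $[0,1)_x\times Y$, and let $y^{(0)}$ be coordinates on $B_0$ and $y^{(j)}$ coordinates along $F_j$. The forms $dx/x$ and $x^{w_j}dy^{(j)}$ are a local basis of a bundle ${}^cT^*M$. An \emph{$\bfa$-cusp metric} $g_{\bfa c}$ is any smooth metric on this bundle, and $x^{-2w_k}g_{\bfa c}$ is an \emph{$\bfa$-boundary metric}. The ends of $\mathbb Q$-rank 1 locally symmetric spaces and, up to a conformal factor, of the Tian--Yau manifolds are modelled on such metrics.

The theorems of \cite{GH1} require full ellipticity. The Gauss--Bonnet operator violates this because $F_k$ carries harmonic forms. For one fibration the difficulty was overcome by Vaillant \cite{Va}, building on the calculus of Mazzeo and Melrose \cite{MM2}, and his work led to the Hodge theorems of Hausel, Hunsicker and Mazzeo \cite{HHM}. Kottke and Rochon \cite{KR} give a complete treatment of Dirac operators of fibred boundary metrics that are of product type to second order. Grieser and Hunsicker \cite{GH2} allow one fibration of any order. They assume a product type metric for which the fibration is a Riemannian submersion, and for the Laplacian they need a further commutation condition. The case of two fibrations was announced in \cite{GH1,GH2}, but to our knowledge it has not appeared. The closest result we know is that of Mazzeo and Zhu \cite{MZ} on Tian--Yau metrics, where $B_0$ is a point, $F_2$ is a circle and $\bfa=(1,1)$.

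We make no assumption on the tower, the orders or the metric. Let $\cL$ be a flat bundle over $M$. Give $\Lambda=\Lambda({}^cT^*M)\otimes\cL$ any smooth Hermitian metric, and let $L^2$ be defined by a positive b-density. We say that
\[
P=D+V,\qquad D=d+d^*,\quad V\in C^\infty(M,\operatorname{End}\Lambda),
\]
is of \emph{Gauss--Bonnet type}. On $x^\gamma L^2$ it is always given its maximal domain. We will associate with $P$ an elliptic, dilation invariant, first order operator $P_0$ on a finite rank bundle over $(0,\infty)\times B_0$. The real parts of its indicial roots form a discrete set $\Sigma(P)\subset\RR$.

The double space $M^2_z$ of \cite{GH1} has a front face for each order $w_j$. That paper also mentions a larger space $\tilde M^2$, with a front face for each integer from $0$ to $w_k$. The \emph{full calculus} on either space consists of the kernels that are conormal at the lifted diagonal and polyhomogeneous at every boundary hypersurface. Our first main theorem is:

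\begin{theorem}\label{th:param}
Let $P$ be of Gauss--Bonnet type and $\gamma\notin\Sigma(P)$. There is an operator $G$ of order $-1$ in the full calculus on $\tilde M^2$, bounded on $x^\gamma L^2$, such that
\[
GP=I-\Pi_0,\qquad PG=I-\Pi_1.
\]
Here $\Pi_0$ and $\Pi_1$ are the orthogonal projections in $x^\gamma L^2$ onto the kernel and cokernel. They have finite rank and polyhomogeneous kernels on $M^2$.
\end{theorem}

It was expected in \cite{GH1} that the full calculus on $M^2_z$ would suffice. For general orders it does not.

\begin{theorem}\label{th:counter}
There is a four-manifold with double-fibred boundary, $\bfa=(2,1)$, and a product type $\bfa$-cusp metric $g$ with the following property. For no $Q$ in the full calculus on $M^2_z$ does $(d+d_g^*)Q-I$ have a polyhomogeneous kernel on $M^2$.
\end{theorem}

The Fredholm and regularity theorem of \cite{GH1} takes the following form.

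\begin{theorem}\label{th:fred}
Let $P$ be of Gauss--Bonnet type.
\begin{enumerate}
\item If $\gamma\notin\Sigma(P)$ then $P$ is Fredholm on $x^\gamma L^2$. If $\gamma\in\Sigma(P)$ then its range is not closed.
\item Let $u$ be a tempered distribution. If $Pu\in x^\gamma L^2$ with $\gamma\notin\Sigma(P)$, then $u$ is the sum of a polyhomogeneous section and an element of $x^\gamma L^2$. If $Pu$ is polyhomogeneous, so is $u$.
\end{enumerate}
\end{theorem}

These results cover all the conformal metrics $x^{2c}g_{\bfa c}$, $c\in\RR$. Put
\[
s_\ell=\frac12\sum_{j=1}^k w_j\dim F_j+c\Big(\frac n2-\ell\Big).
\]

\begin{corollary}\label{cor:lap}
Let $g=x^{2c}g_{\bfa c}$. Multiplication of $\ell$-forms by $x^{s_\ell}$ transforms $d+d_g^*$ into $x^{-c}P$ and $\Delta_g$ into $x^{-2c}P'P$, with $P,P'$ of Gauss--Bonnet type. For $\gamma\notin\Sigma(P)\cup\Sigma(P')$, the operator $P'P$ is Fredholm on $x^\gamma L^2$. It has a two-sided parametrix in the full calculus on $\tilde M^2$ with finite rank polyhomogeneous remainders. All tempered harmonic forms are polyhomogeneous.
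\end{corollary}

For the Hodge theorem, give $dy^{(j)}$ the weight $w_j$, and add weights in products. Let $\Omega_s(Y)$ consist of the forms $\omega$ such that $\omega$ and $d\omega$ contain only monomials of weight at most $s$. Let $H^*_s(M)$ be the cohomology of the complex of smooth forms on $M$ that near the boundary are pulled back from $\Omega_s(Y)$.

\begin{theorem}\label{th:hodge}
Let $g$ be quasi-isometric to $x^{2c}g_{\bfa c}$. For small $\eps>0$, the space of closed and coclosed $\ell$-forms that are square integrable for $g$ is isomorphic to
\[
\operatorname{Im}\big(H^\ell_{s_\ell-\eps}(M)\to H^\ell_{s_\ell+\eps}(M)\big).
\]
\end{theorem}

For $c\le0$ the metric is complete, and these are the $L^2$ harmonic forms. For one fibration with $a_1=1$ and $c\in\{0,-1\}$ this is the content of the Hodge theorems of \cite{HHM}. The Tian--Yau metrics in complex dimension $m$ correspond to $c=-1-1/m$.

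Two limitations should be stated. We do not treat general Dirac operators, whose fibre kernels can jump. We also do not compute the index sets of $G$ at the front faces.

The new feature of a tower is that the curvatures of the fibrations contribute terms of sizes between the scales $x^{-w_j}$. We handle these by reducing the de Rham complex one power of $x$ at a time, without reference to the metric. The idea descends from the spectral sequences of Mazzeo--Melrose \cite{MM1} and Forman \cite{Fo}, and from the use of flat superconnections by Bismut--Lott \cite{BL} and, on cusps, by Lott \cite{Lo}. Solving away errors face by face is Melrose's method \cite{Me}.

The paper is organized as follows. Section 2 contains the definitions. In Section 3 we reduce the complex and the operator, and prove the basic estimate. In Section 4 we prove Theorem \ref{th:fred}, construct the parametrix, and deduce the other results. Theorem \ref{th:counter} is proved in the appendix.

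\section{Definitions and basic lemmas}

We use the notions of index set and polyhomogeneity of \cite{GH1}. We write $H^m_b$ for the b-Sobolev spaces, $\|u\|_\gamma=\|x^{-\gamma}u\|_{L^2}$, and $\Cdot$ for smooth sections vanishing to infinite order at $Y$.

\subsection{Weights}
Inserting identity maps into the tower does not change ${}^cT^*M$. \emph{Until the appendix we therefore assume that $w_j=j$ for all $j$}, allowing point fibres. Let $B_{-1}$ be a point. Ranks of bundles may differ over different components.

Choose a connection for each $\phi_j$. This splits $T^*B_j=H_0\oplus\dots\oplus H_j$, where $H_0$ is the pull-back of $T^*B_0$ and $H_i$ is the pull-back of the annihilator of the horizontal space of $\phi_i$. Give $H_i$ weight $i$. If a bundle $E\to B_j$ is also graded by an integer weight, then $\Omega(B_j;E)$ is graded by total weight, and $\sN$ denotes multiplication by the total weight. An operator has \emph{weight $\le r$} if it raises the total weight by at most $r$. On scalar forms the associated filtration is the one in the introduction. Hence $d$ has weight $\le j$ on $B_j$.

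On the collar we write forms as $x^{\sN}u$. This identifies $\Lambda$ with the pull-back of $\Lambda(\RR\frac{dx}x\oplus T^*Y)\otimes\cL$. An operator $T$ on the boundary then acts on the collar as $x^{-\sN}Tx^{\sN}$. If $T$ has weight $\le r$, this is $x^{-r}$ times a polynomial in $x$ whose constant term is the part of $T$ of weight $r$. We use the same convention on $[0,1)\times B_j$. Linearity over forms is always meant in the graded sense.

\subsection{The algebras $\cO_j$}
Fix $0\le j\le k$ and consider bundles over the spaces $[0,1)\times B_l$, $l\ge j$. A \emph{fibre operator} is a continuous map between their spaces of smooth sections that commutes with functions on $[0,1)\times B_{j-1}$, and whose formal adjoint is also such a map. Locally it is a smooth family of operators on the fibres over $[0,1)\times B_{j-1}$. Put
\[
W_{-1}=x^{j+1}\partial_x,\qquad W_i=x^{j-i}\partial_{y^{(i)}}\quad(0\le i<j).
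\]
Let $\cO_j$ consist of the operators that, locally over $B_{j-1}$, are finite sums $\sum T_\alpha W^\alpha$ with fibre operators $T_\alpha$. The commutators of the $W_i$ with one another and with fibre operators lie in $x\cO_j$. So $\cO_j$ is closed under composition and adjoints, and $x\cO_j=\cO_jx$ is an ideal. We write $\equiv$ for congruence modulo this ideal. Note that $x^kP\in\cO_j$.

For $j\ge1$, conjugation by powers of $x$ is trivial modulo $x\cO_j$. The \emph{normal family} $\hat T(y,\xi)$, $y\in B_{j-1}$, is obtained by setting $x=0$ in $T_\alpha$ and replacing $W$ by $\sqrt{-1}\,\xi$.

Elements of $\cO_0$ preserve polyhomogeneity with a given index set. By continuity of the adjoint, for each $T\in\cO_0$ and each $m$ there is an $m'$ such that
\begin{equation}\label{eq:tame}
T:x^\gamma H_b^{-m}\to x^\gamma H_b^{-m'}
\end{equation}
is bounded on sections supported in $x\le1/2$.

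We record two standard consequences of ellipticity. In charts of unit size for an $\bfa$-boundary metric, $x^kP$ is uniformly elliptic with uniformly smooth coefficients. Derivatives in these charts and b-derivatives control each other up to powers of $x$. So for $m,m'\ge0$ there is a $\nu$, independent of $\gamma$, such that
\begin{equation}\label{eq:crude}
u\in x^\gamma H_b^{-m'},\quad Pu\in x^\gamma H_b^m\quad\Longrightarrow\quad u\in x^{\gamma-\nu}H_b^m.
\end{equation}
Second, $[P,\log x]$ is a smooth endomorphism. Using cutoffs $\chi(\eps\log x)$, it follows that smooth sections of compact support in the interior are dense in the maximal domain. The adjoint of $P$ on $x^\gamma L^2$ is therefore $P^*$ on $x^{-\gamma}L^2$.

\subsection{The double space}
Let $M^2_0=[M^2;Y\times Y]$, with boundary hypersurfaces $\lf=\{x/x'=0\}$, $\rf$ and $\ff_0$. For $j\ge1$, obtain $M^2_j$ from $M^2_{j-1}$ by blowing up the intersection of $\ff_{j-1}$ with the lifted fibre diagonal of $[0,1)\times Y\to[0,1)\times B_{j-1}$. Call the new face $\ff_j$. Then $\tilde M^2=M^2_k$; see the appendix of \cite{GH1}.

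Let $y=(y^{(0)},\dots,y^{(j-1)})$, and let $z$ denote the point in the fibre of $Y\to B_{j-1}$ in a local trivialization. Near the interior of $\ff_j$ we have coordinates $x,y,z,z'$ and $X\in\RR^{n_j}$, $n_j=1+\dim B_{j-1}$, where
\[
X_{-1}=\frac{x-x'}{x^{j+1}},\qquad X_i=\frac{y^{(i)}-y'^{(i)}}{x^{j-i}}.
\]
On $M^2_{j-1}$ we have the coordinates $x,y,z,z'$ and $xX$, and the centre of the blow-up is $x=0$, $xX=0$. So $\rho=x\langle X\rangle$ defines $\ff_j$ and $\sigma=\langle X\rangle^{-1}$ defines $\ff_{j-1}$. The left lifts of the $W_i$ are
\begin{equation}\label{eq:lift}
\partial_{X_{-1}}+x^j\Big(x\partial_x-\sum_{i\ge-1}(j-i)X_i\cdot\partial_{X_i}\Big),
\qquad \partial_{X_i}+x^{j-i}\partial_{y^{(i)}}.
\end{equation}
Kernels are taken with respect to the b-density in the right variable. Other conventions only shift index sets.

\section{Reduction and mapping properties}

\subsection{Reduction of the de Rham complex}
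A \emph{retraction} of a complex $(C,\partial)$ onto a complex $C'$ consists of chain maps $\iota:C'\to C$, $\pi:C\to C'$ and a map $h$ of degree $-1$ on $C$ with
\begin{equation}\label{eq:retr}
\pi\iota=1,\quad 1-\iota\pi=\partial h+h\partial,\quad h\iota=0,\quad\pi h=0,\quad h^2=0.
\end{equation}
We use the homological perturbation lemma \cite{Cr} in the following form. Suppose that $(\bar\iota,\bar\pi,\bar h)$ retracts $(C,\partial)$ onto $(C',0)$, that $\theta$ has degree one with $(\partial+\theta)^2=0$, and that $\bar h\theta$ is nilpotent. Then
\begin{equation}\label{eq:hpl}
\iota=(1+\bar h\theta)^{-1}\bar\iota,\qquad\pi=\bar\pi(1+\theta\bar h)^{-1},\qquad h=(1+\bar h\theta)^{-1}\bar h
\end{equation}
retracts $(C,\partial+\theta)$ onto $(C',\bar\pi\theta\iota)$.

A \emph{flat superconnection} on a graded bundle $E$ is an operator of total degree one and square zero on $E$-valued forms that is a connection plus an $\operatorname{End}E$-valued form.

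\begin{proposition}\label{prop:retr}
There are bundles $E_j\to B_j$, graded by degree and weight, and flat superconnections $A_j$ on $C_j=\Omega(B_j;E_j)$, with $(E_k,A_k)=(\cL,d)$, such that:
\begin{enumerate}
\item The part of $A_j$ of form degree $m$ raises the weight of $E_j$ by at most $j(1-m)$.
\item For $j\ge1$ we have $A_j=\fd_j+\theta_j$, where $\theta_j$ has weight $\le j-1$. The operator $\fd_j$ has pure weight $j$ and is $\Omega(B_{j-1})$-linear. It is an elliptic complex on each fibre of $\phi_j$, with cohomology of locally constant dimension.
\item For $j\ge1$ there is an $\Omega(B_{j-1})$-linear retraction $(\iota_j,\pi_j,h_j)$ of $C_j$ onto $C_{j-1}$, of weights $\le0$, $\le0$ and $\le-j$. Along the fibres, $h_j$ is a smooth family of pseudodifferential operators of order $-1$, and $\iota_j,\pi_j$ are smooth families of maps with smooth kernels.
\end{enumerate}
\end{proposition}

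\begin{proof}
We use descending induction. Suppose that $(E_j,A_j)$ satisfies (1), with $j\ge1$. Regard $C_j$ as the forms on $B_{j-1}$ with values in the infinite rank bundle $\EE$ of $E_j$-valued forms on the fibres. A vertical covector contributes $j$ to the weight of $\EE$. Write $A_j=\sum_{m\ge0}\mathbb A_m$ according to horizontal degree. A term of form degree $m'$ and horizontal degree $m$ changes the vertical degree by $m'-m$. Hence $\mathbb A_m$ raises the weight of $\EE$ by at most
\[
j(1-m')+j(m'-m)=j(1-m).
\]

Let $\fd_j$ be the part of $\mathbb A_0$ of weight $j$, and let $\nabla$ be the part of $\mathbb A_1$ that preserves the weight of $\EE$. Flatness gives $\fd_j^2=0$ and $[\fd_j,\nabla]=0$. The symbol of $\fd_j$ is that of the vertical exterior derivative, so $\fd_j$ is an elliptic complex. Along a vector field on $B_{j-1}$, the connection $\nabla$ is differentiation along the horizontal lift plus a bundle map. It therefore has a parallel transport, which intertwines the fibre complexes. So their cohomology has locally constant dimension in each degree and weight.

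Choose auxiliary metrics for which degrees and weights are orthogonal, and let $E_{j-1}$ be the bundle of harmonic sections of $\fd_j$. Hodge theory gives a retraction $(\bar\iota,\bar\pi,\bar h)$ of $(\EE,\fd_j)$ onto $(E_{j-1},0)$. Here $\bar h$ has weight $-j$ and is a smooth family of pseudodifferential operators of order $-1$. Extend these maps $\Omega(B_{j-1})$-linearly, and put $\theta=\theta_j=A_j-\fd_j$. Then $\bar h\theta$ strictly lowers the weight of $\EE$, so it is nilpotent. Define $\iota_j,\pi_j,h_j$ by \eqref{eq:hpl}, and put $A_{j-1}=\bar\pi\theta\iota_j$.

We have $[\theta,\alpha]=d\alpha$ for $\alpha\in\Omega(B_{j-1})$. Also $\theta$ is $\nabla$ plus a bundle map. So the graded commutator $[\theta,\bar h]$ is $\Omega(B_{j-1})$-linear and pseudodifferential of order $-1$ on the fibres. By \eqref{eq:retr},
\[
\bar h\theta\bar h=\bar h[\theta,\bar h],\qquad\bar h\theta\bar\iota=[\theta,\bar h]\bar\iota,\qquad\bar\pi\theta\bar h=\bar\pi[\theta,\bar h].
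\]
Thus $\iota_j,\pi_j,h_j$ are families of the stated kind, and $A_{j-1}$ is a superconnection.

It remains to count weights. If a term has horizontal degree $m$ and raises the weight of $\EE$ by $w$, call $w+(j-1)m$ its \emph{excess}. Excess adds under composition and is an upper bound for total weight. Every term of $\theta$ has excess at most $j-1$. For $m=0$ this holds by the definition of $\fd_j$, and for $m\ge1$ because $j(1-m)+(j-1)m=j-m$. Since $\bar h$ has excess $-j$, formula \eqref{eq:hpl} gives the weights in (3). It also shows that $A_{j-1}$ has excess at most $j-1$, which is (1) for $j-1$.
\end{proof}

Now fix $j$ and compose the retractions. With $\iota^l=\iota_k\cdots\iota_{l+1}$ and $\pi^l=\pi_{l+1}\cdots\pi_k$, the maps
\[
\iota=\iota^j,\qquad\pi=\pi^j,\qquad h=\sum_{l>j}\iota^lh_l\pi^l
\]
retract $\Omega(Y;\cL)$ onto $C_j$. Transfer them to the collar, adding $dx\wedge\partial_x$ to the differentials before conjugating by $x^{\sN}$. We obtain a retraction of $d$ onto an operator $A$ on the bundle
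\[
\Lambda_j=\Lambda\big(\RR\tfrac{dx}x\oplus T^*B_j\big)\otimes E_j\quad\text{over }[0,1)\times B_j.
\]
The maps $\iota$, $\pi$ and $x^{-j-1}h$ are fibre operators, polynomial in $x$ and bounded on $L^2$. Put $p=dh$ and $q=hd$. These are idempotents with $qp=0$ and $\iota\pi+p+q=1$.

\begin{lemma}\label{lem:collar}
\begin{enumerate}
\item $x^jA\in\cO_j$. For $j\ge1$ its normal family is $\fd_j+\sqrt{-1}\,e(\xi)$, where $e(\xi)$ is exterior multiplication by the horizontal covector $\xi$.
\item $p,q\in\cO_j$. They are congruent to fibre operators $\bar p,\bar q$ that are independent of $x$ and commute with $C^\infty(B_j)$.
\item For $t=\bar p$ or $\bar q$, and with adjoints taken at $x=0$, the operator $Z=1+(t-t^*)(t^*-t)$ is invertible on $C^\infty(Y;\Lambda)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Work in a local trivialization over $B_{j-1}$. The operator $dx\wedge\partial_x+\sum_{i<j}dy^{(i)}\wedge\partial_{y^{(i)}}$ becomes an element of $x^{-j}\cO_j$ after conjugation by $x^{\sN}$. For $l\ge j$ and $l\geq1$, subtracting it from $\theta_l+dx\wedge\partial_x$ leaves an operator of weight $\le l-1$ that commutes with functions on $[0,1)\times B_{j-1}$. Taking $l=j$ gives (1) for $j\ge1$. For $j=0$, (1) holds because $A_0$ has weight $\le0$.

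For $l>j$ we find that on the collar $A_l\in x^{-l}\fd_l+x^{1-l}\cO_j$. Also $h_l\in x^l\bar h_l+x^{l+1}\cO_j$, where bars denote the maps from fibrewise Hodge theory and their composites. Therefore
\[
p=\sum_{l>j}\iota^lA_lh_l\pi^l\equiv\sum_{l>j}\bar\iota^{\,l}\,\fd_l\bar h_l\,\bar\pi^l=:\bar p,
\]
and $q\equiv1-\bar\iota^{\,j}\bar\pi^j-\bar p$. This proves (2).

The vector fields on $Y$ that project to every $B_l$ span $TY$. Commuting with such a field preserves smooth families of fibrewise pseudodifferential operators of order zero, and also families with smooth kernels. So all iterated commutators of $Z$ with these fields are bounded on $L^2(Y)$. For $0\le\tau\le1$, the operator $Z_\tau=1+\tau(Z-1)$ satisfies $Z_\tau\ge1$. Induction on $m$ now gives $\|u\|_{H^m}\le C_m\|Z_\tau u\|_{H^m}$, uniformly in $\tau$. By the method of continuity, $Z$ is invertible on every $H^m(Y)$.
\end{proof}

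\subsection{Reduction of the operator}
We now bring in the metric.

\begin{proposition}\label{prop:red}
For each $j$ there are $J,K\in\cO_j$ and $\Gamma\in x^{j+1}\cO_j$, where $J$ maps sections of $\Lambda_j$ to sections of $\Lambda$ and $K$ maps the other way, such that
\begin{equation}\label{eq:red}
P\Gamma\equiv\Gamma P\equiv1-JK,\qquad x^jPJ\equiv JP_j,\qquad x^jKP\equiv P_jK.
\end{equation}
We have $J\equiv\bar J$ and $K\equiv\bar K$, where $\bar J,\bar K$ are independent of $x$ and commute with $C^\infty(B_j)$. For a suitable metric on $\Lambda_j$, independent of $V$, the map $\bar J$ is an isometry with adjoint $\bar K$, and
\[
P_j=x^j\big(A+A^\dagger+\bar KV_{|Y}\bar J\big),
\]
where $\dagger$ is the adjoint for that metric.
\end{proposition}

\begin{proof}
We work in the $x$-adic completion $\hat\cO_j$, allowing finitely many negative powers of $x$. For an idempotent $t$, the element $Z_t=1+(t-t^*)(t^*-t)$ satisfies $tZ_t=tt^*t=Z_tt$. If $Z_t$ is invertible, Kaplansky's formula \cite{Ka} defines a selfadjoint idempotent $\Pi_t=tt^*Z_t^{-1}$ with $\Pi_tt=t$ and $t\Pi_t=\Pi_t$. By Lemma \ref{lem:collar} and a geometric series, this applies to $t=p$ and $t=q^*$. Call the resulting projections $\Pi_B$ and $\Pi_C$. Then
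\[
\Pi_Bp=p,\quad p\Pi_B=\Pi_B,\quad q\Pi_C=q,\quad\Pi_Cq=\Pi_C.
\]
Since $qp=0$, we get $\Pi_C\Pi_B=0$. So $\Pi=1-\Pi_B-\Pi_C$ is a third selfadjoint idempotent, with $\Pi p=0$ and $q\Pi=0$.

From $d^2=0$ we get $d\Pi_B=0$ and $d^*\Pi_C=0$. Moreover $d(1-q)=\iota A\pi=(1-p)d$. Since $q(1-\Pi_C)=0$ and $p^*(1-\Pi_B)=0$, this gives
\begin{equation}\label{eq:small}
d(1-\Pi_C)=\iota A\pi(1-\Pi_C),\qquad d^*(1-\Pi_B)=(\iota A\pi)^*(1-\Pi_B).
\end{equation}
Both operators lie in $x^{-j}\hat\cO_j$. Hence so do $P\Pi$ and $\Pi P$.

Put $\Gamma=\Pi_Ch\Pi_B+\Pi_Bh^*\Pi_C\in x^{j+1}\hat\cO_j$. By \eqref{eq:small},
\begin{align*}
D\Pi_Ch\Pi_B&=p\Pi_B-d(1-\Pi_C)h\Pi_B\equiv\Pi_B,\\
D\Pi_Bh^*\Pi_C&=q^*\Pi_C-d^*(1-\Pi_B)h^*\Pi_C\equiv\Pi_C.
\end{align*}
So $D\Gamma\equiv1-\Pi$. Taking adjoints and using $\Gamma\equiv0$, we get $P\Gamma\equiv\Gamma P\equiv1-\Pi$.

Let $J'=\Pi\iota$ and $K'=\pi\Pi$. Since $\pi p=0$ and $q\iota=0$, we have $K'J'=1$. Also $J'K'=\Pi(1-p-q)\Pi=\Pi$. By \eqref{eq:small}, $\Pi d\Pi=J'AK'$. The operator $\mathsf g=J'^*J'$ has inverse $K'K'^*$, and so
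\[
K'dJ'=A,\qquad K'd^*J'=\mathsf g^{-1}A^*\mathsf g,\qquad K'=\mathsf g^{-1}J'^*.
\]
The leading terms $\bar J,\bar K$ of $J',K'$ are independent of $x$ and commute with $C^\infty(B_j)$, by Lemma \ref{lem:collar}. So the leading term of $\mathsf g$ is a positive bundle endomorphism. Use it to define the metric on $\Lambda_j$. Then $x^jK'PJ'\equiv P_j$.

Finally put $J=J'-\Gamma PJ'\equiv J'$ and $K=K'-K'P\Gamma\equiv K'$. Then
\[
x^jPJ=x^j(1-P\Gamma)PJ'\equiv x^j\Pi PJ'\equiv JP_j,
\]
and likewise $x^jKP\equiv P_jK$. Since $x^kP\in\cO_j$, we may truncate $J,K,\Gamma$ modulo $x^{k+1}$ without affecting \eqref{eq:red}.
\end{proof}

\noindent{\bf The indicial operator.}
For $j=0$ we freeze the coefficients of $P_0$ at $x=0$, which does not affect \eqref{eq:red}. The symbol of $A$ is exterior multiplication. So $P_0$ is an elliptic, dilation invariant b-operator on $(0,\infty)\times B_0$. Let $I(\zeta)=x^{-\zeta}P_0x^\zeta$, acting on $B_0$, and define
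\[
\Sigma(P)=\{\operatorname{Re}\zeta:\ I(\zeta)\text{ is not invertible}\}.
\]
Note that $\Sigma(P^*)=-\Sigma(P)$. We use the following facts from \cite[Chapter 5]{Me}. The inverse $I(\zeta)^{-1}$ is meromorphic, with finitely many poles in each vertical strip. For $\gamma\notin\Sigma(P)$, the map $P_0:x^\gamma H_b^{m+1}\to x^\gamma H^m_b$ is invertible for all $m$. The inverses at two weights differ by residues. These are finite sums of terms $x^\zeta(\log x)^l\varphi$, with $\varphi$ smooth, and are annihilated by $P_0$.

\begin{lemma}\label{lem:normal}
Let $j\ge1$ and write $\xi=r\omega$ with $|\omega|=1$. Then $\hat P_j(y,\xi)$ is invertible for $r>0$. As an operator on smooth sections over $F_j$, the family $r\hat P_j^{-1}$ is smooth in $(y,r,\omega)$ up to $r=0$, and all its derivatives are polynomially bounded as $r\to\infty$.
\end{lemma}

\begin{proof}
We have $\hat P_j=\fd_\xi+\fd_\xi^\dagger$, where $\fd_\xi=\fd_j+\sqrt{-1}\,e(\xi)$ has square zero. Horizontal contractions anticommute with $\fd_j$. So there is a contraction $\kappa$ of norm $O(1/r)$ with $\fd_\xi\kappa+\kappa\fd_\xi=1$. Hence
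\[
\|u\|^2=\langle\kappa u,\fd_\xi^\dagger u\rangle+\langle\kappa\fd_\xi u,u\rangle\le Cr^{-1}\|u\|\,\|\hat P_ju\|.
\]
Thus the selfadjoint elliptic operator $\hat P_j$ has an inverse of norm at most $C/r$. Elliptic estimates give the bounds for large $r$.

The kernel of $\hat P_j(y,0)$ has locally constant dimension by Proposition \ref{prop:retr}. For small $r$, the Schur complement of $\hat P_j$ on this kernel is $rS(y,r,\omega)$, with $S$ a smooth matrix. The norm bound gives $\|S^{-1}\|\le C$ for $r>0$. So $S$ is invertible at $r=0$ too, which proves smoothness.
\end{proof}

\subsection{The basic estimate}
The operators in $\cO_0$ lose b-derivatives. The next lemma recovers them.

\begin{lemma}\label{lem:est}
Suppose that $u\in x^{\gamma-1}L^2\cap x^\gamma H_b^{-m}$ is supported in $x\le1/2$, and $Pu\in x^\gamma L^2$. Then $u\in x^\gamma L^2$, and
\[
\|u\|_\gamma\le C\big(\|Pu\|_\gamma+\|u\|_{\gamma-1}+\|u\|_{x^\gamma H_b^{-m}}\big).
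\]
\end{lemma}

\begin{proof}
Take $j=0$, and first let $u$ be smooth with compact support. Put $v=\pi u$ and $v'=\iota^*u$. Since $\|du\|^2+\|d^*u\|^2=\|Du\|^2$ and $h=O(x)$, \eqref{eq:retr} gives
\[
\|u\|^2=\langle v,v'\rangle+\langle hu,d^*u\rangle+\langle du,h^*u\rangle\le|\langle v,v'\rangle|+C\|Du\|\,\|xu\|.
\]
Let $\bar A$ be the indicial operator of $A$, which differs from $A$ by a bounded bundle map. We have $Av=\pi du$ and $A^*v'=\iota^*d^*u$. So $\bar Av$ and $\bar A^*v'$ have norms at most $C(\|Du\|+\|u\|)$. With $R=(1+\bar A\bar A^*+\bar A^*\bar A)^{-1}$ on $(0,\infty)\times B_0$,
\[
\langle v,v'\rangle=\langle Rv,v'\rangle+\langle\bar A^*Rv,\bar A^*v'\rangle+\langle\bar Av,\bar ARv'\rangle.
\]
By ellipticity this is at most $C(\|Du\|+\|u\|)(\|v\|_{H_b^{-1}}+\|v'\|_{H_b^{-1}})$. By interpolation and \eqref{eq:tame}, the last factor is at most $\eps\|u\|+C_\eps\|u\|_{H_b^{-m}}$, for any $\eps>0$. It follows that for every $\eps>0$,
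\[
\|u\|\le\eps\|Du\|+C_\eps\big(\|xu\|+\|u\|_{H_b^{-m}}\big).
\]
By density this holds on the maximal domain.

For $u$ as in the lemma, apply this to $f_\delta u$, where $f_\delta=x^{1-\gamma}/(x+\delta)$. We have $\|Df_\delta u\|\le\|f_\delta Pu\|+C\|f_\delta u\|$, and $x^\gamma f_\delta$ has bounded b-derivatives, both uniformly in $\delta$. Choose $\eps$ small, absorb the term $\|f_\delta u\|$, and let $\delta\to0$.
\end{proof}

\section{Parametrix construction and proof of main theorems}

\subsection{Fredholm and regularity results}
In this subsection $J,K,\Gamma$ are those for $j=0$.

\begin{lemma}\label{lem:formal}
Let $f$ be polyhomogeneous. There are polyhomogeneous $v,w$, supported near $x=0$, with $P(Jv+\Gamma w)-f\in\Cdot$. Their exponents are those of $f$ shifted by $\NN_0$, and their index sets depend only on that of $f$. The same holds for kernels near $\lf$, with expansions in $t=x/x'$ and the right variable as a smooth parameter.
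\end{lemma}

\begin{proof}
Let $w$ be a leading term of $f$, equal to $x^\zeta$ times a polynomial in $\log x$. Since $I(\zeta)^{-1}$ is meromorphic, $P_0v=\bar Kw$ has a solution of the same form. By \eqref{eq:red},
\[
P(Jv+\Gamma w)-w\in x\cO_0v+x\cO_0w,
\]
and this has exponents in $\zeta+1+\NN_0$. Iterate, and sum the $v$'s and $w$'s by Borel's lemma. Near $\lf$ we have $x=tx'$ and $x\partial_x=t\partial_t$, so the same argument applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:fred}]
Let $\gamma\notin\Sigma(P)$, and let $u$ in the domain be supported in $x\le1/2$. By \eqref{eq:red},
\begin{equation}\label{eq:two}
P_0Ku\in KPu+x\cO_0u,\qquad u\in JKu+\Gamma Pu+x\cO_0u.
\end{equation}
Invert $P_0$ and use \eqref{eq:tame}. For large $m$ we get
\[
\|u\|_{x^\gamma H_b^{-m}}\le C(\|Pu\|_\gamma+\|u\|_{\gamma-1}).
\]
By Lemma \ref{lem:est}, $\|u\|_\gamma\le C\|Pu\|_\gamma$ whenever $u$ is supported close enough to the boundary. Together with interior ellipticity and Rellich's lemma, this shows that $P$ has closed range and finite dimensional kernel. The same holds for $P^*$ at weight $-\gamma$. So $P$ is Fredholm.

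Now let $I(\zeta)\varphi=0$, with $\varphi\ne0$ and $\operatorname{Re}\zeta=\gamma$. Choose $0\neq\chi\in C_c^\infty(-1,1)$ and put
\[
u_i=J\big(\chi(i^{-1}\log x+i)\,x^\zeta\varphi\big).
\]
The supports escape to the boundary, $\|u_i\|_\gamma^2$ is comparable to $i$, and $\|Pu_i\|_\gamma$ is bounded. The kernel of $P$ is finite dimensional, being contained in the kernel at a smaller weight outside $\Sigma(P)$. Hence the range is not closed. This proves (1).

For (2), let $v$ be one of the residues described before Lemma \ref{lem:normal}. The exponents of $PJv$ exceed those of $v$ by at least one. By Lemma \ref{lem:formal}, we can correct $Jv$ by terms with these higher exponents to get a polyhomogeneous $U(v)$ with $PU(v)\in\Cdot$. Fix these choices on a basis of residues at each pole.

Let $Pu\in x^\gamma L^2$. By \eqref{eq:crude}, $u\in x^sL^2$ for some $s\notin\Sigma(P)$, and we may assume that $u$ is supported in $x\le1/2$. If $s<\gamma$, take $s'\notin\Sigma(P)$ with $s<s'\le\min(s+1,\gamma)$. By \eqref{eq:two}, $P_0Ku\in x^{s'}H_b^{-m}$ for some $m$. So $Ku=v+v_1$, where $v_1\in x^{s'}H_b^{-m}$ and $v$ is a sum of residues from the strip $s<\operatorname{Re}\zeta<s'$. By \eqref{eq:two} again, $u-U(v)\in x^{s'}H_b^{-m'}$ for some $m'$. Lemma \ref{lem:est} now gives $u-U(v)\in x^{s'}L^2$. After finitely many steps we reach the weight $\gamma$.

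If $Pu$ is polyhomogeneous, Lemma \ref{lem:formal} reduces us to the case $Pu\in\Cdot$. We may then continue indefinitely. By \eqref{eq:crude}, the remainders vanish to arbitrarily high order with any given number of b-derivatives. So $u$ is polyhomogeneous.
\end{proof}

The proof shows more: if $u\in x^sL^2$, its index set can be chosen to depend only on $s$ and the index set of $Pu$.

\subsection{The faces $\ff_j$, $j\ge1$}
Let $\cR_j$ be the space of finite sums of kernels $x^m(\log x)^lF$, with $m\in\ZZ$ and $l\in\NN_0$, where $F$ is smooth on $M^2_j$ and its support meets no boundary hypersurface other than $\ff_j$. Operators act on kernels in the left variable.

We need a standard fact about Fourier transforms. Let $f(r,\omega)$ be smooth on $[0,\infty)\times S^{n_j-1}$ and rapidly decreasing with all derivatives, and let $\nu\in\NN_0$. Then $r^{-\nu}f$ extends across $\xi=0$ to a tempered distribution whose inverse Fourier transform is
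\begin{equation}\label{eq:fourier}
\langle X\rangle^{\nu-n_j}\big(f_1+f_2\log\langle X\rangle\big),
\end{equation}
with $f_1,f_2$ smooth on the radial compactification of $\RR^{n_j}$. Smooth dependence on parameters is preserved. This follows by expanding $f$ at $r=0$ and transforming the homogeneous terms \cite[\S\S3.2, 7.1]{Ho}.

\begin{lemma}\label{lem:front}
Let $j\ge1$ and $F\in\cR_j$. There is a polyhomogeneous kernel $U$ on $M^2_j$, supported near $\ff_j$, with $F-PU\in\cR_{j-1}$.
\end{lemma}

\begin{proof}
Kernels supported in the interior lie in $\cR_{j-1}$. By a partition of unity in the right variable, we may therefore assume that $x$ is small on the support of $F$ and that $y$ lies in one trivializing patch. Take the Fourier transform in $X$ and restrict it to $\xi\ne0$.

Let $L$ bound the powers of $\log x$ in $F$. Let $S^{m,\nu}$ consist of the sums of terms
\[
x^m(\log x)^lr^{-\nu}f(x,y,z,z',r,\omega),\qquad l\le L,
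\]
with $f$ smooth up to $x=0$ and $r=0$, and rapidly decreasing in $r$ with all derivatives. Since $F$ has compact support in $X$, we have $\hat F\in S^{m,0}$ for some $m$. The transforms of the operators $X_i\cdot\partial_{X_i}$ preserve these spaces. So by \eqref{eq:lift}, each $T\in\cO_j$ preserves $S^{m',\nu}$ and acts on it as $\hat T$ modulo $S^{m'+1,\nu}$.

Take $J,K,\Gamma$ at level $j$. For $f\in S^{m',\nu}$, Lemma \ref{lem:normal} and \eqref{eq:red} give
\[
u=Jx^j\hat P_j^{-1}Kf+\Gamma f\in S^{m'+j,\nu+1},\qquad f-Pu\in S^{m'+1,\nu+1}.
\]
By iteration we find $u_i\in S^{m+j+i,\,i+1}$ with
\begin{equation}\label{eq:iter}
\hat F-P(u_0+\dots+u_{i-1})\in S^{m+i,\,i}.
\end{equation}
By \eqref{eq:fourier}, $u_i$ is the transform of a kernel of the form $\rho^{m+j+i}\sigma^{m+j+n_j-1}$ times a polynomial in $\log\rho$ and $\log\sigma$, with coefficients smooth on $M^2_j$. Neither the power of $\sigma$ nor the bound $L+1$ on the degree of the polynomial depends on $i$. So these kernels have an asymptotic sum $U$ at $\rho=0$, which we take to be supported where $\rho$ is small.

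The error $F-PU$ is again a finite sum of integer powers of $\rho$, $\sigma$ and their logarithms times smooth functions. Write its expansion at $\ff_j$ as $\sum x^i(\log x)^le_{il}$. Then $e_{il}=O(\langle X\rangle^{i+b})$ for an integer $b$ independent of $i$. By \eqref{eq:iter}, the transform of $e_{il}$ is supported at $\xi=0$. So $e_{il}$ is a polynomial in $X$ of degree at most $i+b$. This means that $x^{i+b}e_{il}$ is a homogeneous polynomial of degree $i+b$ in the coordinates $(x,xX)$ of $M^2_{j-1}$.

By Borel's lemma there is an $F'\in\cR_{j-1}$ with the same expansion. The difference $F-PU-F'$ vanishes to infinite order at $\ff_j$, so it descends to $M^2_{j-1}$ and also lies in $\cR_{j-1}$.
\end{proof}

\subsection{The face $\ff_0$}
Let $\Psi(\cE,\cF,\cG)$ denote the polyhomogeneous kernels on $M^2_0$, smooth in the interior, with these index sets at $\lf$, $\ff_0$ and $\rf$. We need one case of the composition theorem of the b-calculus \cite[\S3]{Ma}:
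\begin{equation}\label{eq:comp}
\Psi(\cE,\cF,\cG)\circ\Psi(\emptyset,\cF',\cG')\subset\Psi\big(\cE,\ \cF+\cF',\ (\cG+\cF')\,\overline\cup\,\cG'\big).
\end{equation}
Here $\overline\cup$ is the extended union. We write $1$ for the index set $(1+\NN_0)\times\{0\}$.

\begin{lemma}\label{lem:bface}
Let $\gamma\notin\Sigma(P)$ and $F\in\cR_0$. There is a polyhomogeneous kernel $U$ on $M^2_0$, whose exponents at $\lf$ have real part greater than $\gamma$, such that $F-PU\in\Psi(\emptyset,\emptyset,\cG)$ for some $\cG$.
\end{lemma}

\begin{proof}
Write the inverse of $P_0$ at weight $\gamma$ as $Q'+Q''$, both dilation invariant. Here $Q'$ is pseudodifferential and supported in $1/2\le x/x'\le2$. The kernel of $Q''$ is smooth and polyhomogeneous, and its exponents at $\lf$ have real part greater than $\gamma$ \cite[Chapter 5]{Me}. Both $Q'$ and the elements of $\cO_0$ preserve the index sets of kernels.

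Let $\chi(x)$ be a cutoff equal to one near $x=0$. With $J,K,\Gamma$ at level $0$, put
\[
Q_1=\chi\big(\Gamma+J(Q'+Q'')K\big)\chi.
\]
By \eqref{eq:red}, $PQ_1=I-T-F_1$, where $F_1\in x\cO_0Q''K\chi$, and $T$ is a sum of $1-\chi^2$, an element of $x\cO_0$, and an element of $x\cO_0Q'K\chi$. So $T$ maps $\Psi(\emptyset,\cF,\cG)$ to $\Psi(\emptyset,\cF+1,\cG)$. Also $F_1\in\Psi(\cE_1,1,\cG_1)$ for some index sets, with exponents in $\cE_1$ of real part greater than $\gamma+1$.

Apply Lemma \ref{lem:formal} to $F_1$ at $\lf$. It gives $U_1=Jv+\Gamma w$, where $v,w$ are supported near $\lf$ and have index set $1$ at $\ff_0$. Since $PJ$ and $P\Gamma$ lie in $\cO_0$, we get
\[
F_2=F_1-PU_1\in\Psi(\emptyset,1,\cG_1).
\]
Thus $P(Q_1+U_1)=I-R$ with $R=T+F_2$. By \eqref{eq:comp}, $R$ maps $\Psi(\emptyset,\cF,\cG)$ to $\Psi(\emptyset,\cF+1,(\cG_1+\cF)\,\overline\cup\,\cG)$.

Now $F\in\Psi(\emptyset,\cF,\emptyset)$ for some $\cF$. So $R^iF$ has index set $\cF+i$ at $\ff_0$. At $\rf$ its index set lies in the extended union of the sets $\cG_1+\cF+l$ over $l\ge0$, which is an index set independent of $i$. Let $S$ be an asymptotic sum of $\sum_iR^iF$ at $\ff_0$, vanishing to infinite order at $\lf$. Then $(I-R)S-F$ vanishes to infinite order at $\lf$ and $\ff_0$. By \eqref{eq:comp}, $U=(Q_1+U_1)S$ has the required properties.
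\end{proof}

\subsection{Proofs of the main theorems}

\begin{proof}[Proof of Theorem \ref{th:param}]
By \eqref{eq:lift} with $j=k$, the lift of $x^kP$ to $M^2_k$ is elliptic transversally to the lifted diagonal, up to $\ff_k$. The usual symbolic construction gives a kernel of order $-1$, supported near the diagonal, that inverts $P$ on the right with an error in $\cR_k$. Apply Lemma \ref{lem:front} for $j=k,\dots,1$, and then Lemma \ref{lem:bface}. Polyhomogeneous kernels on $M^2$ or $M^2_j$ lift to polyhomogeneous kernels on $M^2_k$. So we obtain $Q$ in the full calculus with
\[
PQ=I-F,\qquad F\in\Psi(\emptyset,\emptyset,\cG),
\]
and $Q$ maps test sections into $x^\gamma L^2$. The kernel $F$ is a polyhomogeneous function of the right variable with values in $\Cdot$.

Let $G$ be the generalized inverse given by Theorem \ref{th:fred}. That theorem, applied to $P$ and $P^*$, shows that the ranges of $\Pi_0$ and $\Pi_1$ consist of polyhomogeneous sections. Evaluating $GPQ$ in two ways gives
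\begin{equation}\label{eq:G}
G=Q-\Pi_0Q+GF.
\end{equation}
If $f\in\Cdot$, then $PGf=f-\Pi_1f$. So $Gf$ is polyhomogeneous with an index set independent of $f$. It depends continuously on $f$ by the closed graph theorem. Hence $GF$ has a polyhomogeneous kernel on $M^2$.

It remains to treat $\Pi_0Q=\sum_i\varphi_i\langle\,\cdot\,,\psi_i\rangle$, where the $\varphi_i$ are a basis of $\ker P$. Let $f$ be a test section. Then $Q^*f$ and $(GF)^*f$ are polyhomogeneous, by the structure of their kernels. So is $G^*f$, because $P^*G^*f=f-\Pi_0^*f$. By \eqref{eq:G}, the sum $\sum_i\langle f,\varphi_i\rangle\psi_i$ is polyhomogeneous for every $f$. Hence each $\psi_i$ is, and $G$ lies in the full calculus.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:lap}]
Give $\Lambda$ the metric induced by $g_{\bfa c}$, and use the b-density $x^{-\sum w_j\dim F_j}\operatorname{dvol}_{g_{\bfa c}}$. Multiplication by $x^{s_\ell}$ is then unitary from the $L^2$ space of $g$ to $L^2$. On $\ell$-forms it turns $d$ into $x^{-c}(d-s_\ell\frac{dx}x\wedge)$. So $d+d_g^*$ becomes $x^{-c}P$, and $\Delta_g$ becomes $x^{-2c}P'P$ with $P'=x^cPx^{-c}$.

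If $u$ and $P'Pu$ lie in $x^\gamma L^2$, integration by parts with cutoffs shows that $Pu$ does too. So $P'P$, on its maximal domain, is a product of Fredholm operators. The operator
\[
\begin{pmatrix}P&-1\\0&P'\end{pmatrix}
\]
is of Gauss--Bonnet type for the flat bundle $\cL\oplus\cL$. Its indicial family is triangular, so its critical set is $\Sigma(P)\cup\Sigma(P')$. It maps $(u,Pu)$ to $(0,P'Pu)$, and the upper right entry of its generalized inverse is the required parametrix. Polyhomogeneity of harmonic forms follows by applying Theorem \ref{th:fred} twice.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:hodge}]
Let $\mathcal W_s$ be the complex of forms $u$ with $u,du\in x^{-s}L^2$. A form pulled back from $Y$ lies in $x^{-s}L^2$ near the boundary exactly when its weights are less than $s$. We first show that for $s\notin\ZZ$, inclusion induces an isomorphism
\begin{equation}\label{eq:weighted}
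H_s^*(M)\cong H^*(\mathcal W_s),
\end{equation}
and that these spaces are finite dimensional. By the Mayer--Vietoris sequence, it suffices to compare $\Omega_s(Y)$ with $\mathcal W_s$ on the collar $0<x<1/2$.

Take $j=0$. The maps $\iota,\pi,h$ are bounded on $x^{-s}L^2$, so they retract $\mathcal W_s$ onto the corresponding complex of $A$ on $(0,1/2)\times B_0$. As they do not raise weights, they also retract $\Omega_s(Y)$ onto the elliptic complex $\Omega(B_0;E_{0,\le s})$, where $E_{0,\le s}$ is the part of $E_0$ of weight at most $s$.

Filter both reduced complexes by the weight of $E_0$. The parts of $A$ that lower the weight are bounded bundle maps, so the filtration gives short exact sequences of maximal domains. The graded piece of weight $w$ is a product complex on $(0,1/2)\times B_0$, with norm $\|x^{s-w}\,\cdot\,\|$. We apply Hardy's inequality, as in \cite[\S2]{Zu}. If $w>s$, integration from $x=0$ is a bounded contraction. If $w<s$, integration from $x_1$, averaged over $1/4<x_1<1/2$, is a bounded homotopy to the complex on $B_0$. The five lemma now gives \eqref{eq:weighted}.

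The rest follows the plan of \cite{HHM}. Put $s=s_\ell$. The space in the theorem is isomorphic to the quotient of the closed $\ell$-forms in $x^{-s}L^2$ by the closure of $dC_c^\infty$, which is a quasi-isometry invariant. This quotient is isomorphic to the space $\mathcal H$ of $\ell$-forms in $x^{-s}L^2$ annihilated by $d+x^{-2s}d^*x^{2s}$. That operator is of Gauss--Bonnet type. By Theorem \ref{th:fred}, $\mathcal H$ is finite dimensional and consists of polyhomogeneous forms. So $\mathcal H\subset x^{-s+\eps}L^2$ for small $\eps$, and we get a map
\[
\mathcal H\to\operatorname{Im}\big(H^\ell(\mathcal W_{s-\eps})\to H^\ell(\mathcal W_{s+\eps})\big).
\]

Suppose $u\in\mathcal H$ and $u=dv$ with $v\in\mathcal W_{s+\eps}$. The decay of $u$ justifies integration by parts, which gives $\|u\|_{-s}=0$. So the map is injective.

Let $\omega\in\mathcal W_{s-\eps}$ be closed, and let $u$ be its projection to $\mathcal H$ in $x^{-s}L^2$. Then $\omega-u$ lies in the closure of $dC_c^\infty$ in $x^{-s}L^2$, hence also in its closure in $x^{-s-\eps}L^2$. The range of $d$ in the latter space is closed, since the cohomology is finite dimensional. So $\omega-u$ is exact in $\mathcal W_{s+\eps}$, and the map is surjective.
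\end{proof}

\section{Appendix: Failure on the smaller double space}

\begin{proof}[Proof of Theorem \ref{th:counter}]
Let $M$ be a disc bundle over the torus $B_1$ whose boundary $Y$ is a Heisenberg nilmanifold, and let $B_0$ be a point. Choose an invariant coframe with $de_1=de_2=0$ and $de_3=e_1\wedge e_2$. Near the boundary put
\[
g=\frac{dx^2}{x^2}+x^4(e_1^2+e_2^2)+x^6e_3^2.
\]
The unit forms $\alpha=x^3e_3$ and $\beta=x^4e_1\wedge e_2$ satisfy
\[
d\alpha=3\tfrac{dx}x\wedge\alpha+x^{-1}\beta,\qquad d\beta=4\tfrac{dx}x\wedge\beta.
\]
The combinations of $\alpha$, $\beta$, $\frac{dx}x\wedge\alpha$ and $\frac{dx}x\wedge\beta$ with coefficients depending only on $x$ are preserved by $d+d_g^*$. On them it acts as
\[
L=c_1x\partial_x+x^{-1}c_2+c_3,
\]
with constant $4\times4$ matrices, of which $c_1$ and $c_2$ are invertible. By formal selfadjointness, $d+d_g^*$ commutes with the orthogonal projection onto these forms, which is given by integration over $Y$.

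Suppose that $Q$ exists, and let $\kappa(x,x')$ be the matrix kernel of its compression to these forms. Then
\[
L\kappa=x\,\delta(x-x')+f,
\]
with $f$ polyhomogeneous on $[0,1)^2$. Since $c_2$ is invertible, we can solve away $f$ to infinite order at $x=0$ by a polyhomogeneous function on $[0,1)^2$. So we may assume that $f=O(x^\infty)$ in the region $1/2\le x'/x\le2$.

We use the notation of \cite{GH1} for the faces of $M^2_z$. Since $B_0$ is a point, near the two corners $\ff_{zx}\cap\ff_{zy}$ this space is the product of $Y^2$ with a quadrant. The coordinates on the quadrant are
\[
\rho=|1-x'/x|^{1/2},\qquad\sigma=x/\rho,
\]
and $\kappa$ is polyhomogeneous in them. A leading coefficient of $\kappa$ at $\ff_{zx}=\{\sigma=0\}$ would be annihilated by $c_2$. So the expansion there vanishes, and $\kappa=O(\sigma^\infty\rho^{-C})$ for some $C$. On the two curves $|x-x'|=x^2$ we have $\rho=\sigma=x^{1/2}$, and hence $\kappa=O(x^\infty)$.

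Between either curve and the diagonal, the equation reads
\[
\partial_x\kappa=O(x^{-2})\kappa+O(x^\infty)
\]
on an interval of length $O(x^2)$. By Gronwall's inequality, both one-sided limits of $\kappa$ at $x=x'$ are $O(x^\infty)$. But the delta function forces $\kappa$ to jump by $c_1^{-1}$ there. This is a contradiction.
\end{proof}

\end{document}
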